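# Tree Entropy by Rerooting Closed Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons proved that the tree entropy of unimodular random networks increases under stochastic domination, by way of determinants of unbounded operators affiliated with a von Neumann algebra. We give a short proof, including strict inequality, from one mass transport and Dirichlet's principle. The transport shows that, for every invariant ordering of the vertices, tree entropy is the expected logarithm of the conductance from the root to its predecessors. Other choices of order give non-negativity for unweighted graphs and the case of equality. The same transport yields Lyons's resistance and determinant formulas under their original hypothesis.

## §1. Introduction

Suppose that finite connected graphs of bounded average degree converge locally to a random infinite rooted graph. Then the logarithm of the number of spanning trees, taken per vertex, converges as well. Lyons (2005) proved this and called the limit the tree entropy. His formula for it makes sense for unimodular random networks whether or not they are limits of finite ones.

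The central inequality of Lyons (2010) says that tree entropy increases under stochastic domination. His proof has three stages. He identifies tree entropy with the logarithm of a Fuglede–Kadison determinant, converts the determinant into an integral of effective resistances, and applies Rayleigh's monotonicity principle. The first stage, which was later repaired in an erratum, rests on multiplicativity of determinants of unbounded operators (Haagerup and Schultz, 2007) and on non-commutative convergence theorems (Fack and Kosaki, 1986). Non-negativity for unweighted graphs is then deduced using wired spanning forests, approximation by finite trees, and the limit theorem above.

Here we pass directly from the definition of tree entropy to a conductance. We order the vertices at random and move the starting point of each closed walk to its least vertex. Monotonicity then follows by an electrical comparison, as it does for Lyons. Strictness comes from the same comparison, because every edge has a positive chance of carrying current. No operators, spanning forests or finite approximations of the random network enter the proofs of the inequalities. We also recover both of Lyons's identities, using the spectral theorem only for the one that mentions a determinant.

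The ingredients have a history. On a finite graph, sorting closed walks by their least vertex is a standard computation associated with the algorithm of Wilson (1996); see Lawler and Limic (2010), Chapter 9, and Le Jan (2010). Entropy formulas with a random past go back to Kieffer (1975). Mészáros (2020) used a random order of the *edges* to write the tree entropy of a limit of bounded-degree graphs as a conditional Shannon entropy. The closest result is Theorem B of Austin (2024), which expresses Fuglede–Kadison determinants over a countable group through invariant random orders and is proved with subdiagonal operator algebras. Together with Lyons's determinant formula, it gives our Theorem 3.2 for Cayley graphs. We use none of these results. What we add is an elementary derivation for all unimodular networks and its application to the inequalities.

Section 2 fixes notation and recalls textbook facts on electrical networks. Lemma 3.1 and Theorems 3.2 and 3.3 make up the whole proof of the domination theorem. Remark 3.4 describes two degenerate cases in which the strict inequality, as originally printed, is false; we prove it in all other cases. Non-negativity is Theorem 3.5, and the two identities are Theorem 3.6.

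## §2. Background

A **network** $G$ is an infinite, connected, locally finite graph with vertex set $V$ and positive edge weights. It is **unweighted** if all weights are 1. Multiple edges are allowed. Loops play no part in the Laplacian or in the random walk below, and we assume they have been deleted. Write $w(x,y)$ for the total weight of the edges joining $x$ and $y$, and put $D(x):=\sum_y w(x,y)$. The network random walk steps from $x$ to $y$ with probability $w(x,y)/D(x)$. Its $k$-step return probability at $x$ is $p_k(x)$.

Let $\rho$ be the law of a random rooted network $(G,o)$. It is **unimodular** if it obeys the **Mass-Transport Principle**
$$
\mathbf E\sum_{x} f(G,o,x)=\mathbf E\sum_{x} f(G,x,o)
$$
for every isomorphism-invariant Borel function $f\ge0$; see Aldous and Lyons (2007). We call $f(G,x,y)$ the mass sent from $x$ to $y$. Our only integrability hypothesis is that of Lyons (2010):
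$$
\mathbf E\log^+D(o)<\infty. \tag{2.1}
$$
Under (2.1), the **tree entropy** is
$$
\mathbf h(\rho):=\mathbf E\log D(o)-\mathbf E\sum_{k\ge1}\frac{p_k(o)}{k}\in[-\infty,\infty).
$$

A rooted network $(G_1,o_1)$ **dominates** $(G_2,o_2)$ if $G_2$ can be identified with a subgraph of $G_1$ so that the roots agree and no edge has greater weight in $G_2$ than in $G_1$. A law $\rho_1$ **stochastically dominates** $\rho_2$ if this relation holds a.s. under some coupling. The coupling need not be unimodular in any sense.

For $A\subseteq V\setminus\{o\}$, let $q(o,A)$ be the probability that the walk from $o$ returns to $o$ without first visiting $A$. The **effective conductance** from $o$ to $A\cup\{\infty\}$ is
$$
C(o,A):=D(o)\bigl(1-q(o,A)\bigr). \tag{2.2}
$$
Let $K_n\ni o$ be finite sets increasing to $V$, and put $A_n:=A\cup(V\setminus K_n)$. A returning path is finite, so $C(o,A_n)\downarrow C(o,A)$. Define the energy $\mathcal E(f):=\sum_{\{x,y\}}w(x,y)\bigl(f(x)-f(y)\bigr)^2$. **Dirichlet's principle** for finite networks (Lyons and Peres, 2016, Chapter 2) states that
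$$
C(o,A_n)=\min\{\mathcal E(f):\ f(o)=1,\ f|_{A_n}=0\}, \tag{2.3}
$$
and that the minimum is attained by
$$
v_n(x):=\mathbf P_x[\text{the walk hits $o$ before $A_n$}].
$$

An **invariant order** assigns to each unrooted network $G$ a probability measure $\mathbf P_G$ on the total orders $\prec$ of $V$, measurably and compatibly with isomorphisms. It need only be defined on a class of networks that carries $\rho$. Mass transports may depend on such an order, since one can average over it first. The basic example is the **uniform order**: give the vertices independent uniform $[0,1]$ labels $U_x$, and let $x\prec y$ when $U_x<U_y$.

## §3. Tree Entropy

A **closed walk** of length $k\ge1$ is a sequence $\gamma=(x_0,\dots,x_k)$ of successively adjacent vertices with $x_k=x_0$. Its probability
$$
\pi(\gamma):=\prod_{i=0}^{k-1}\frac{w(x_i,x_{i+1})}{D(x_i)}
$$
is unchanged by the rotation $\theta\gamma:=(x_1,\dots,x_k,x_1)$. Let $\mathcal W$ be the set of closed walks that start at $o$, and $\mathcal W_k$ the set of those of length $k$.

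The factor $1/k$ in the definition of $\mathbf h$ divides $\pi(\gamma)$ equally among the $k$ rotations of $\gamma$. Unimodularity allows us to divide it in any other way.

**Lemma 3.1.** *Let $\rho$ be unimodular. Let $F(\gamma)=F(G,\gamma)\ge0$ be an isomorphism-invariant Borel function such that*
$$
\sum_{i=0}^{k-1}F(\theta^i\gamma)=\pi(\gamma) \tag{3.1}
$$
*for all $k$ and all closed walks $\gamma$ of length $k$. Then*
$$
\mathbf E\sum_{k\ge1}\frac{p_k(o)}k=\mathbf E\sum_{\gamma\in\mathcal W}F(\gamma).
$$

*Proof.* Fix $0\le i<k$. For each closed walk $\gamma$ of length $k$, send mass $F(\theta^i\gamma)$ from $x_0$ to $x_i$. The root sends $\sum_{\gamma\in\mathcal W_k}F(\theta^i\gamma)$ and receives $\sum_{\gamma\in\mathcal W_k}F(\gamma)$, so these sums have the same expectation. Summing over $i$ gives $\mathbf E\,p_k(o)=k\,\mathbf E\sum_{\gamma\in\mathcal W_k}F(\gamma)$. Divide by $k$ and sum over $k$. ∎

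**Theorem 3.2.** *If $\rho$ is unimodular and satisfies (2.1), then for every invariant order,*
$$
\mathbf h(\rho)=\mathbf E\log C\bigl(o,\{x:x\prec o\}\bigr). \tag{3.2}
$$

*Proof.* Let $m(\gamma)$ be the number of $i\in\{0,\dots,k-1\}$ with $x_i=x_0$, and put
$$
F(\gamma):=\frac{\pi(\gamma)}{m(\gamma)}\,\mathbf P_G[x_0\text{ is the least vertex of }\gamma].
$$
A vertex that occurs $m$ times among $x_0,\dots,x_{k-1}$ starts $m$ of the rotations, and exactly one vertex of $\gamma$ is least. Hence (3.1) holds.

Given the order, write $A:=\{x:x\prec o\}$ and $q:=q(o,A)$. A walk $\gamma\in\mathcal W$ has least vertex $o$ and $m(\gamma)=m$ exactly when it consists of $m$ excursions from $o$ that avoid $A$. These walks have total probability $q^m$. Lemma 3.1 therefore gives
$$
\mathbf E\sum_{k\ge1}\frac{p_k(o)}k=\mathbf E\sum_{m\ge1}\frac{q^m}m=-\mathbf E\log(1-q).
$$
Subtract this from $\mathbf E\log D(o)$ and use (2.2). ∎

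We can now prove the domination theorem.

**Theorem 3.3.** *Let $\rho_1\ne\rho_2$ be unimodular laws that satisfy (2.1), and suppose that $\rho_1$ stochastically dominates $\rho_2$. Then $\mathbf h(\rho_1)>\mathbf h(\rho_2)$, unless both sides are $-\infty$.*

*Proof.* Use the uniform order, so that $A=\{x:U_x<U_o\}$. Let $H(G,o)\le\log D(o)$ be the average of $\log C(o,A)$ over the labels. By Theorem 3.2, $\mathbf h(\rho_i)=\int H\,d\rho_i$.

Fix rooted networks $G_2\subseteq G_1$ with common root $o$ and $w_2\le w_1$, where $w_2$ is extended by 0. Label $G_1$, and restrict the labels to $G_2$. Let $v_n$ be the minimizer in (2.3) for $G_1$. Its restriction to $V_2$ is admissible in (2.3) for $G_2$, so
$$
C_1(o,A_n)-C_2(o,A_n\cap V_2)\ \ge\ \sum_{\{x,y\}}(w_1-w_2)(x,y)\bigl(v_n(x)-v_n(y)\bigr)^2\ \ge\ 0. \tag{3.3}
$$
Letting $n\to\infty$ gives $C_1(o,A)\ge C_2(o,A\cap V_2)$, and thus $H(G_1,o)\ge H(G_2,o)$.

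Suppose the two networks differ. Since $G_1$ is connected, there are $x\ne y$ with $\delta:=(w_1-w_2)(x,y)>0$. Name them so that $x$ is at least as close to $o$ in $G_1$ as $y$ is. A shortest path in $G_1$ from $x$ to $o$ then avoids $y$. Let $a>0$ be the probability that the walk from $x$ begins by following this path.

With positive probability, $A$ contains $y$ and no vertex of the path. On that event, $v_n(y)=0$ and $v_n(x)\ge a$ for all large $n$, so (3.3) gives
$$
C_1(o,A)\ge C_2(o,A\cap V_2)+\delta a^2.
$$
Hence $H(G_1,o)>H(G_2,o)$ whenever the latter is finite.

Now integrate over a monotone coupling of $\rho_1$ and $\rho_2$. This gives $\mathbf h(\rho_1)\ge\mathbf h(\rho_2)$. The two networks differ with positive probability, so the inequality is strict if $\mathbf h(\rho_2)$ is finite. If $\mathbf h(\rho_2)=-\infty$, there is nothing to prove. ∎

**Remark 3.4.** The statement in Lyons (2010) omits the exception for $-\infty$, but a variant of an example given there shows that it is needed. Give the edges of $\mathbb Z$ independent weights $e^{-X_n}$, where $\mathbf P[X_n\ge m]=m^{-1/2}$ for integers $m\ge1$. Since $\mathbf E\min\{X_0,X_1\}=\infty$, we have $\mathbf E\log D(o)=-\infty$. Doubling all weights produces a different, dominating law, and both laws have tree entropy $-\infty$. It is also necessary to compare laws after deleting loops, since attaching a loop to every vertex changes $\rho$ but not $\mathbf h(\rho)$.

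In an unweighted graph, the conductance in (3.2) is at least 1 whenever the root has an earlier neighbor. To prove non-negativity, we choose an order in which nearly every vertex has one.

**Theorem 3.5.** *If $\rho$ is a unimodular law on unweighted networks that satisfies (2.1), then $\mathbf h(\rho)\ge0$. Moreover, the following are equivalent:*

(i) $\mathbf h(\rho)=0$;

(ii) $\mathbf E\,D(o)=2$;

(iii) *$G$ is a.s. a tree with one or two ends.*

*Proof.* Take uniform labels, and let $L$ be the distance from $o$ to $A:=\{x:U_x<U_o\}$. The ball of radius $n$ has at least $n+1$ vertices, so $\mathbf P[L>n]\le1/(n+1)$ and $\mathbf E\log L<\infty$. Also $C(o,A)\ge1/L$, by (2.3) and the Cauchy–Schwarz inequality along a shortest path to $A$.

For $0<\epsilon<1$, let $S:=\{x:U_x<\epsilon\}$, which is a.s. non-empty. Order the vertices by their distance to $S$, breaking ties by the labels. Let $N_\epsilon$ be the number of edges from $o$ to earlier vertices. If $o\notin S$, then $N_\epsilon\ge1$, and the first step of the walk shows that the conductance in (3.2) is at least $N_\epsilon$. If $o\in S$, then its set of predecessors is exactly $A$. Theorem 3.2 gives
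$$
\mathbf h(\rho)\ \ge\ \mathbf E[\log N_\epsilon;\,U_o\ge\epsilon]-\mathbf E[\log L;\,U_o<\epsilon].
$$
The last term tends to 0 with $\epsilon$, by dominated convergence. Therefore
$$
\mathbf h(\rho)\ \ge\ (\log2)\limsup_{\epsilon\to0}\mathbf P[N_\epsilon\ge2]\ \ge\ 0. \tag{3.4}
$$

(i) ⇒ (ii). Send unit mass along each edge, from its later endpoint to its earlier one. This gives $\mathbf E\,D(o)=2\,\mathbf E N_\epsilon\ge2(1-\epsilon)$, so $\mathbf E\,D(o)\ge2$. Next, restrict the transport to edges whose endpoints both have degree at most $M$. If $D_M(o)$ counts such edges at $o$, then
$$
\mathbf E\,D_M(o)\le2\,\mathbf E[N_\epsilon;\,D(o)\le M]\le2+2M\,\mathbf P[N_\epsilon\ge2].
$$
By (i) and (3.4), the last term tends to 0 with $\epsilon$. Letting $M\to\infty$ afterwards gives $\mathbf E\,D(o)\le2$.

(ii) ⇒ (iii). This implication does not concern entropy. It is part of Theorem 6.2 of Aldous and Lyons (2007): an infinite connected unimodular random graph has expected degree 2 if and only if it is a.s. a tree with at most two ends.

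(iii) ⇒ (i). Choose one of the ends uniformly, and call the neighbor of a vertex in the direction of that end its parent. Order the vertices by generation, with parents before children, and break ties by the labels. This is an invariant order in which the parent of $o$ precedes $o$ and no descendant does. The root and its descendants form either a finite tree or a ray with finite trees attached, and both are recurrent. So a walk that steps from $o$ to a child returns to $o$ a.s. without meeting a predecessor. Thus $q=1-1/D(o)$, and the conductance in (3.2) is identically 1. ∎

We turn to the two identities. For $s>0$, merge $V\setminus K_n$ into one vertex $z$ and join each vertex of $K_n$ to $z$ by an additional edge of weight $s$. Let $R(G,o,s)$ be the limit, as $n\to\infty$, of the effective resistance between $o$ and $z$. Put
$$
\pi_s(\gamma):=\prod_{i=0}^{k-1}\frac{w(x_i,x_{i+1})}{D(x_i)+s}.
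$$
In a finite network, this resistance is the expected number of visits to $o$ before hitting $z$, divided by the total weight at $o$. Its reciprocal is given by Dirichlet's principle. Taking monotone limits, we get
$$
R(G,o,s)=\frac{1+\sum_{\gamma\in\mathcal W}\pi_s(\gamma)}{D(o)+s}
=\sup_f\frac{f(o)^2}{\mathcal E(f)+s\|f\|_2^2}, \tag{3.5}
$$
where $f$ ranges over the non-zero real functions of finite support.

Let $\Delta$ be the Laplacian on $\ell^2(V)$, that is, the non-negative self-adjoint operator whose form is the closure of $\mathcal E$ on finitely supported functions. Let $\mu_{G,o}$ be its spectral measure at $\mathbf 1_o$, and put $\mu_\rho:=\mathbf E\,\mu_{G,o}$. When $\log^+$ is $\mu_\rho$-integrable, the **Fuglede–Kadison determinant** is $\operatorname{Det}_\rho\Delta:=\exp\int\log\lambda\,d\mu_\rho(\lambda)$.

**Theorem 3.6.** *If $\rho$ is unimodular and satisfies (2.1), then $\operatorname{Det}_\rho\Delta$ is defined and*
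$$
\mathbf h(\rho)=\int_0^\infty\Bigl(\frac s{1+s^2}-\mathbf E\,R(G,o,s)\Bigr)\,ds=\log\operatorname{Det}_\rho\Delta.
$$

*Proof.* As in Lyons (2010), we use an integral for the logarithm. If $X\ge0$ is a random variable with $\mathbf E\log^+X<\infty$, then
$$
\mathbf E\log X=\int_0^\infty\Bigl(\frac s{1+s^2}-\mathbf E\frac1{X+s}\Bigr)\,ds, \tag{3.6}
$$
and the positive part of the integrand is integrable. To see this, write $\log X=\int_0^\infty\bigl(\frac1{1+s}-\frac1{X+s}\bigr)ds$ and apply Tonelli's theorem separately on $\{X\ge1\}$ and $\{X<1\}$. Then add the absolutely convergent integral $\int_0^\infty\bigl(\frac s{1+s^2}-\frac1{1+s}\bigr)ds=0$.

This time, take
$$
F(\gamma):=\int_0^\infty\frac{\pi_s(\gamma)}{D(x_0)+s}\,ds.
$$
Then $\sum_{i<k}F(\theta^i\gamma)=-\int_0^\infty\frac{d}{ds}\pi_s(\gamma)\,ds=\pi(\gamma)$, so (3.1) holds. By Lemma 3.1 and (3.5),
$$
\mathbf E\sum_{k\ge1}\frac{p_k(o)}k=\int_0^\infty\mathbf E\Bigl[R(G,o,s)-\frac1{D(o)+s}\Bigr]\,ds.
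$$
Subtracting this from (3.6) with $X=D(o)$ proves the first identity.

For the second, equip the form domain of $\Delta$ with the inner product $\mathcal E(f,g)+s(f,g)$. The functional $f\mapsto f(o)$ is represented by $v:=(\Delta+s)^{-1}\mathbf 1_o$, so its squared norm is $v(o)$. By (3.5), its squared norm is also $R(G,o,s)$. Hence
$$
\mathbf E\,R(G,o,s)=\int\frac{d\mu_\rho(\lambda)}{\lambda+s}.
$$
The mean of $\mu_{G,o}$ is $D(o)$, so Jensen's inequality gives $\int\log(1+\lambda)\,d\mu_\rho\le\mathbf E\log\bigl(1+D(o)\bigr)<\infty$. Now apply (3.6) to a random variable with law $\mu_\rho$. ∎

**Remark 3.7.** Lyons (2010) defines $\Delta$ as the operator closure of the Laplacian on finitely supported functions. For unimodular $\rho$, that closure is self-adjoint and so coincides with our $\Delta$. This fact serves only to match the two definitions. For completeness, here is the usual dimension argument, which goes back to Murray and von Neumann (1936).

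Let $\Pi$ be the orthogonal projection onto the $\ell^2$ solutions of the pointwise equation $\Delta f=-f$. We need $\Pi=0$ a.s. Let $Q$ be multiplication by the indicator of $\{D>M\}$. The compression of the Laplacian to $\ell^2(\{D\le M\})$ is bounded and non-negative, so $Q$ is injective on the range of $\Pi$. The partial isometry $W$ in the polar decomposition of $Q\Pi$ therefore satisfies $W^*W=\Pi$ and $WW^*\le Q$. Sending mass $|(W\mathbf 1_x,\mathbf 1_y)|^2$ from $x$ to $y$ gives $\mathbf E(\Pi\mathbf 1_o,\mathbf 1_o)\le\mathbf P[D(o)>M]$. As $M$ is arbitrary, $\Pi\mathbf 1_o=0$ a.s. By the Mass-Transport Principle, the same holds a.s. at every vertex.

Theorems 3.5 and 3.6 together show that the Laplacian of every infinite, locally finite Cayley graph has determinant at least 1. This is the case of Lück's Determinant Conjecture obtained by Lyons (2010). We also recover the last result of that paper.

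**Corollary 3.8.** *Among unimodular laws on unweighted infinite trees with at most two ends that satisfy (2.1), no law stochastically dominates a different one.*

*Proof.* All these laws have tree entropy 0 by Theorem 3.5, whereas Theorem 3.3 would give a strict inequality. ∎
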